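\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\ME}{\mathrm{ME}}
\newcommand{\RME}{\mathrm{RME}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\LU}{\mathsf{LU}}
\newcommand{\toLO}{\underset{\LO}{\longrightarrow}}
\newcommand{\pos}{\mathcal{P}_D}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rank}

\title{\bf A short proof of the divisibility criterion for\\ local operations on hypergraph-tensor states}
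\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A hypergraph-tensor state is a product of GHZ states, one for each subset of the parties, and is specified by the dimensions of these factors. Carrozza, Chevrier and Lionni proved that local operations ($\LO$) convert one such state into another exactly when every dimension of the target divides the corresponding dimension of the source. Their argument evaluates several infinite families of tensor invariants. We give an elementary proof, which treats all subsets and any number of parties in the same way. It shows that a measurement outcome on which a group of parties always agree, and which is independent of the other parties, can only be read from the GHZ factor carried by that very group. The ratio of the two dimensions then appears as the rank of a projector. The classification up to local unitaries ($\LU$) follows, as does the list of perfect secret keys that these states provide without communication.
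\end{abstract}

\tableofcontents

\section{Introduction and summary of the results}\label{sec:intro}

A basic way of comparing two entangled states is to ask whether distant parties holding the first can produce the second. The answer depends on what the parties are allowed to do. In the most restrictive of the usual settings, that of \emph{local operations} ($\LO$), each of them applies a quantum channel and no message is exchanged.

For pure states of two parties, the answer can be read from the entanglement spectrum: the spectrum of the source must be the tensor product of that of the target with some probability vector (see Ref.~\cite{Schmid}). In particular, a Bell state of dimension $b$ yields one of dimension $a$ if and only if $a$ divides $b$. With more parties, spectra are no longer enough. Two three-qubit GHZ states and a triangle of Bell pairs, for instance, have the same spectrum across every bipartition without being equivalent \cite{Bennett}.

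\medskip

Both of these are \emph{hypergraph-tensor} (HT) states, that is, products $\ket{\psi_\alpha}$ of GHZ states in which the factor shared by a subset $B$ of the parties has dimension $\alpha(B)$ (see e.g.\ Ref.~\cite{VC}). Carrozza, Chevrier and Lionni determined the $\LO$ preorder on this family \cite[Thm.~5.3]{CCL}: $\ket{\psi_\beta}$ can be converted into $\ket{\psi_\alpha}$ if and only if $\alpha(B)$ divides $\beta(B)$ for every $B$. Only the necessity of this condition is delicate. Their proof, the only one we know of, first combines Stinespring's theorem with invariant theory to translate an $\LO$ conversion into a factorization of all trace-invariants. It then distinguishes four cases, designs a family of colored graphs for each, and counts the connected components of their subgraphs. Integrality comes from a resolvent lemma, and in two of the cases $\beta(B)/\alpha(B)$ is isolated by a limiting argument on $p$-adic valuations.

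The proof given here needs none of these tools. It consists of two observations:
\begin{enumerate}[label=(\roman*)]
\item the GHZ factor of the target on $B$ is pure, so the parties in $B$ can produce it without using the factors that they share with outsiders;
\item an outcome on which all the parties in $B$ agree cannot depend on a factor from which one of them is absent.
\end{enumerate}
Only the GHZ factor of the source on $B$ is left. An outcome of probability $1/\alpha(B)$ is then described by a projector on $\mathbb{C}^{\beta(B)}$, whose rank must be $\beta(B)/\alpha(B)$.

\medskip

Observation (ii) has several antecedents. Its classical version belongs to the theory of common information of G\'acs and K\"orner \cite{GK}: for a source made of independent random variables placed on hyperedges, the common part consists of the variables seen by every user (see Ref.~\cite{CMKZ}). The fact that perfectly correlated quantum measurements are projective, and act identically on the state, is standard in the study of nonlocal games \cite[Prop.~1]{Cameron}, \cite[Thm.~5.5]{Paulsen}; we reprove it below. Finally, Bravyi, Fattal and Gottesman \cite{BFG} counted the GHZ states that can be extracted from a qubit stabilizer state by means of the stabilizers that act trivially on some party, and we use projectors with the same property. What we add is the combination of these ideas with (i), which gives exact divisibility for arbitrary dimensions and arbitrary subsets.

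\medskip

In {\bf Sec.~\ref{sec:HT}}, we fix the notation and compute the reduced states of HT states. {\bf Sec.~\ref{sec:LO}} contains the whole proof of the divisibility criterion (Thm.~\ref{th:LO}), which quotes no external result. We deduce from it that $\alpha$ labels the $\LU$-class of $\ket{\psi_\alpha}$ (Cor.~\ref{cor:LU}), and we interpret $\beta(B)$ in terms of secret keys (Cor.~\ref{cor:key}). {\bf App.~\ref{app:inv}} is independent of the proof. It recalls why the explicit invariants of Ref.~\cite{CCL} determine $\alpha$, so that the full classification can be found in one place.

\section{Hypergraph-tensor states and local operations}\label{sec:HT}

\paragraph{The states.} Fix a number of parties $D\geq 2$, and let $\pos$ be the set of subsets of $\{1,\dots,D\}$ with at least two elements. For $C\in\pos$ and $N\in\mathbb{N}^*$, the GHZ state of dimension $N$ on $C$ is
\begin{equation}
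\ket{\GHZ}_{C,N}=\frac{1}{\sqrt N}\sum_{i=1}^N\ \bigotimes_{c\in C}\ket{i}_{(C,c)}\,,
\end{equation}
where $(C,c)$ labels a register $\mathbb{C}^N$ held by party $c$.

\begin{defi}
A \emph{weight function} is a map $\alpha:\pos\to\mathbb{N}^*$. Its \emph{HT state}, and the \emph{restriction} of this state to a set $B\in\pos$, are
\begin{equation}
\ket{\psi_\alpha}=\bigotimes_{C\in\pos}\ket{\GHZ}_{C,\alpha(C)}\,,\qquad
\ket{\psi_\alpha^B}=\bigotimes_{C\in\pos,\ C\subseteq B}\ket{\GHZ}_{C,\alpha(C)}\,.
\end{equation}
We write $\alpha\mid\beta$ if $\alpha(C)$ divides $\beta(C)$ for all $C\in\pos$.
\end{defi}

\paragraph{Local operations.} We write $\ket\psi\toLO\ket{\psi'}$ if there are channels (completely positive, trace-preserving maps) $\Lambda_1,\dots,\Lambda_D$, one for each party, such that $(\Lambda_1\otimes\cdots\otimes\Lambda_D)(\proj{\psi})=\proj{\psi'}$. Two states are \emph{$\LU$-equivalent} if they have a common image under local isometries. An isometry defines a channel that another channel can undo, so $\LU$-equivalent states can be converted into each other. Our choice of local spaces and bases for $\ket{\psi_\alpha}$ is therefore immaterial.

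An \emph{effect} is an operator $E$ with $0\leq E\leq\id$; it describes one outcome of a measurement. Operators acting on some of the registers are extended by the identity on the others.

\paragraph{Reduced states.} Tracing out at least one party from $\ket{\GHZ}_{C,N}$ leaves the remaining parties $C'\subsetneq C$ in the state
\begin{equation}\label{eq:marginal}
\frac1N\sum_{i=1}^N\ \bigotimes_{c\in C'}\proj{i}_{(C,c)}\,.
\end{equation}
In particular, each party $c\in B$ is maximally mixed in $\ket\phi=\ket{\psi_\alpha^B}$. If $X$ is an operator on its space $\mathcal{H}_c$, then $\bra\phi X\ket\phi=\tr(X)/\dim\mathcal{H}_c$. Applying this to $(X-Y)^\dagger(X-Y)$, we find that for any two operators $X,Y$ on $\mathcal{H}_c$:
\begin{equation}\label{eq:faithful}
X\ket\phi=Y\ket\phi\quad\Longrightarrow\quad X=Y\,.
\end{equation}

\section{Characterization of the \texorpdfstring{$\LO$}{LO} preorder by perfectly correlated measurements}\label{sec:LO}

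\subsection{The divisibility criterion}

\begin{theo}[Carrozza, Chevrier and Lionni]\label{th:LO}
Let $D\geq2$, and let $\alpha,\beta:\pos\to\mathbb{N}^*$ be two weight functions. Then:
\begin{equation}
\ket{\psi_\beta}\toLO\ket{\psi_\alpha}\qquad\Longleftrightarrow\qquad\alpha\mid\beta\,.
\end{equation}
\end{theo}

The integer $\beta(B)/\alpha(B)$ will be supplied by the next lemma. Its hypothesis says that one party never obtains a certain outcome unless all the others do.

\begin{lem}\label{lem:agree}
Let $B\in\pos$ and $\ket\phi=\ket{\psi_\beta^B}$. For each $c\in B$, let $E_c$ be an effect acting on the registers of party $c$. Suppose that
\begin{equation}\label{eq:agree}
\bra\phi E_c(\id-E_{c'})\ket\phi=0\qquad\text{for all distinct } c,c'\in B\,.
\end{equation}
Then $\beta(B)\,\bra\phi E_c\ket\phi$ is an integer for every $c\in B$.
\end{lem}

\begin{proof}
For $c\neq c'$, the operator $E_c(\id-E_{c'})$ is a tensor product of positive operators. It is thus positive, and by Eq.~\eqref{eq:agree} it annihilates $\ket\phi$. Using this for both $(c,c')$ and $(c',c)$ gives
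\begin{equation}\label{eq:common}
E_c\ket\phi=E_cE_{c'}\ket\phi=E_{c'}\ket\phi\,.
\end{equation}
Hence $E_c^2\ket\phi=E_cE_{c'}\ket\phi=E_c\ket\phi$, and Eq.~\eqref{eq:faithful} shows that $E_c$ is a projector.

Now fix $c\in B$. Write $\ket\phi=\ket{\GHZ}_{B,\beta(B)}\otimes\ket\chi$, where $\ket\chi$ is the product of the GHZ factors with $C\subsetneq B$ (the empty product if $|B|=2$). For such a $C$, let $\Pi_C$ be the projector onto $\ket{\GHZ}_{C,\beta(C)}$, and pick $c'\in B\setminus C$. Since $\Pi_C$ fixes $\ket\phi$ and commutes with $E_{c'}$, it fixes the vector $E_{c'}\ket\phi=E_c\ket\phi$. The product of all the $\Pi_C$ is $\id\otimes\proj\chi$, and therefore
\begin{equation}
E_c\ket\phi=\bigl(\id\otimes\proj\chi\bigr)E_c\ket\phi=(Q\otimes\id)\ket\phi\,,
\end{equation}
where the partial expectation value $Q=\bra\chi E_c\ket\chi$ is an operator on the single register $(B,c)$. By Eq.~\eqref{eq:faithful} again, $E_c=Q\otimes\id$. So $Q$ is a projector on $\mathbb{C}^{\beta(B)}$, and $\bra\phi E_c\ket\phi=\rk(Q)/\beta(B)$.
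\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:LO}]
Suppose first that $\beta=\alpha\gamma$ for some weight function $\gamma$. Splitting each register as $\mathbb{C}^{\beta(C)}=\mathbb{C}^{\alpha(C)}\otimes\mathbb{C}^{\gamma(C)}$ identifies $\ket{\psi_\beta}$ with $\ket{\psi_\alpha}\otimes\ket{\psi_\gamma}$. The parties obtain $\ket{\psi_\alpha}$ by discarding the second factor.

For the direct implication, suppose that $\ket{\psi_\beta}\toLO\ket{\psi_\alpha}$, and fix $B\in\pos$. Let each party $c\in B$ apply its channel and keep only the output register $(B,c)$. The channels of the other parties preserve the trace, so they do not affect the result. We thus have local channels on $B$ that send the reduced state $\rho_B$ of $\ket{\psi_\beta}$ to the pure state $\ket{\GHZ}_{B,\alpha(B)}$.

Set $\ket\phi=\ket{\psi_\beta^B}$. By Eq.~\eqref{eq:marginal}, $\rho_B$ is a mixture of states of the form
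\begin{equation}\label{eq:branch}
\ket\phi\otimes\bigotimes_{c\in B}\ket{x_c}\,,
\end{equation}
where $\ket{x_c}$ is a basis vector of the registers $(C,c)$ with $C\not\subseteq B$. A pure state is not a mixture of distinct states, so every term of this mixture is sent to $\ket{\GHZ}_{B,\alpha(B)}$. Choose one term. Since party $c$ can prepare $\ket{x_c}$ on its own, there are channels $(\Gamma_c)_{c\in B}$ that convert $\ket\phi$ into $\ket{\GHZ}_{B,\alpha(B)}$.

Finally, let $E_c=\Gamma_c^*(\proj1)$. This is an effect, because the adjoint $\Gamma_c^*$ of a channel is positive and unital. It describes the event that party $c$ reads $1$ when measuring its output in the computational basis. In the state $\ket{\GHZ}_{B,\alpha(B)}$, all the parties read the same value, and this value is uniformly distributed. Hence Eq.~\eqref{eq:agree} holds, and $\bra\phi E_c\ket\phi=1/\alpha(B)$. By Lem.~\ref{lem:agree}, $\beta(B)/\alpha(B)$ is an integer.
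\end{proof}

\subsection{\texorpdfstring{$\LU$}{LU}-classification and secret keys}

As pointed out in Ref.~\cite{CCL}, the theorem contains the classification of HT states up to local unitaries.

\begin{cor}\label{cor:LU}
The states $\ket{\psi_\alpha}$ and $\ket{\psi_\beta}$ are $\LU$-equivalent if and only if $\alpha=\beta$.
\end{cor}

\begin{proof}
If they are $\LU$-equivalent, each can be converted into the other, so $\alpha\mid\beta$ and $\beta\mid\alpha$. The converse is clear.
\end{proof}

Lem.~\ref{lem:agree} only involves measurement statistics, so it also applies when the goal is classical. Say that the parties in $B$ obtain a \emph{perfect key of size $a$} if they have local measurements with outcomes in $\{1,\dots,a\}$ such that, conditionally on the result of any measurement performed outside $B$, their outcomes are all equal and uniformly distributed.

\begin{cor}\label{cor:key}
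The parties in $B\in\pos$ can obtain a perfect key of size $a$ from $\ket{\psi_\beta}$ if and only if $a$ divides $\beta(B)$.
\end{cor}

\begin{proof}
If $a$ divides $\beta(B)$, each party measures its register $(B,c)$ in the computational basis and reduces the result modulo $a$. Conversely, consider a perfect key, and let $F_c$ be the effect of outcome $1$ for party $c$. If the parties outside $B$ measure all their registers in the computational basis, $B$ is left in a state of the form \eqref{eq:branch}. The effects $E_c=\bra{x_c}F_c\ket{x_c}$ then satisfy Eq.~\eqref{eq:agree} and have expectation value $1/a$, so Lem.~\ref{lem:agree} applies.
\end{proof}

\appendix

\section{Recovering the weights from multi-entropies}\label{app:inv}

Thm.~3.4 of Ref.~\cite{CCL} complements Cor.~\ref{cor:LU} with a finite list of invariants that separate the $\LU$-classes of HT states. We restate the interpolation argument given there; nothing in this appendix is new.

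A \emph{$D$-colored graph} $G$ is a bipartite graph with $k(G)$ white and $k(G)$ black vertices, each of which meets one edge of every color $1,\dots,D$. The $\LU$-invariant $\tr_G(\ket\psi)$ is obtained by placing the components of $\ket\psi$ on the white vertices and their conjugates on the black ones, and contracting the $c$-th indices along the edges of color $c$. Let $\kappa_C(G)$ be the number of connected components that remain when only the colors in $C$ are kept. A factor $\ket{\GHZ}_{C,N}$ contributes $N^{-1/2}$ per vertex and one free index per such component, so
\begin{equation}\label{eq:trace}
\ln\tr_G(\ket{\psi_\alpha})=\sum_{C\in\pos}\bigl(\kappa_C(G)-k(G)\bigr)\ln\alpha(C)\,.
\end{equation}

For $B\in\pos$ and $n\geq1$, the multi-entropy graph $\ME_n^B$ has colors in $B$. Its white (resp.\ black) vertices are labeled by the $x\in(\mathbb{Z}/n\mathbb{Z})^B$ whose coordinates sum to $0$ (resp.\ $1$), and an edge of color $c$ joins the white vertex $x$ to the black vertex $x+e_c$. Here $k=n^{|B|-1}$. For $\emptyset\neq C\subseteq B$, the components are labeled by the coordinates outside $C$, so $\kappa_C=n^{|B\setminus C|}$. We write $\ME_n^D$ when $B=\{1,\dots,D\}$.

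If the complement $\bar B$ of $B$ is nonempty, the reflected graph $\RME_{2,n}^{(\bar B)}$ consists of $\ME_n^B$ and of a copy with black and white exchanged, each vertex being joined to its copy by one edge of every color in $\bar B$. It has $k=2n^{|B|-1}$. Moreover, $\kappa_C=2n^{|B\setminus C|}$ if $C\subseteq B$, $\kappa_C=k$ if $C\subseteq\bar B$, and $\kappa_C=n^{|B\setminus C|}$ otherwise.

\begin{prop}[Ref.~\cite{CCL}]
Let $D\geq3$. The weight function $\alpha$ is determined by the values of $\tr_G(\ket{\psi_\alpha})$ on the graphs $\ME_n^D$ with $2\leq n\leq D$, and $\RME_{2,n}^{(\bar B)}$ with $2\leq|B|\leq D-1$ and $1\leq n\leq|B|$.
\end{prop}

\begin{proof}
For $G=\ME_n^D$, the right-hand side of Eq.~\eqref{eq:trace} is a polynomial in $n$ of degree less than $D$. It vanishes at $n=1$, so its values at $n=2,\dots,D$ determine it. Its constant term is $\ln\alpha(\{1,\dots,D\})$.

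For $G=\RME_{2,n}^{(\bar B)}$, it is a polynomial of degree less than $|B|$, determined by its values at $n=1,\dots,|B|$. Its constant term is $2\ln\alpha(B)+\sum_{C\supsetneq B}\ln\alpha(C)$. All the weights follow by downward induction on $|B|$.
\end{proof}

\end{document}
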